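\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,bbm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{main_theorem}{Theorem}
\newtheorem{main_corollary}[main_theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\o{\omega}
\def\ddbar{i\partial\bar\partial}
\def\PSH{\textup{PSH}(X,\o)}

\title{The Initial Value Problem for Weak Mabuchi Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that weak geodesics of K\"ahler potentials can branch. In every K\"ahler class there is a smooth geodesic ray from which, at any prescribed time, a bounded ray with the same initial velocity splits off. This gives negative answers to two questions of T. Darvas. We also prove that the initial velocity does determine continuous geodesics on Riemann surfaces, and non-degenerate $C^{1,1}$ geodesics in all dimensions.
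\end{abstract}

\section{Introduction and Main Results}

Let $(X^n,\o)$ be a compact connected K\"ahler manifold, and let $\mathcal H$ be the set of $u\in C^\infty(X)$ with $\o_u:=\o+\ddbar u>0$. A central idea of \cite{Da1}, building on \cite{Da2,DR}, is to study a weak geodesic $t\to u_t$ one speed $\tau$ at a time, through the rooftop envelope $P(u_0,u_1-\tau)$. This envelope touches $u_0$ exactly on $\{\dot u_0\geq\tau\}$, and its Monge--Amp\`ere measure is carried by the contact sets. In \cite{Da1} this is used to compute and compare Finsler distances. Here we use it to decide whether a weak geodesic is determined by its initial velocity.

The paper has three aims. The first is to show that in general it is not. Knowing $\dot u_0$ amounts to knowing the contact sets of the envelopes, so we face an inverse problem of potential theory, and such problems can have many solutions. The second is to show that in dimension one this failure is caused by discontinuity alone. The third is to lower the regularity needed for uniqueness in higher dimensions from $C^3$ to $C^{1,1}$.

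\subsection{Branching of Weak Geodesics}

The geodesic equation of $\mathcal H$ is a homogeneous complex Monge--Amp\`ere equation \cite{Se,Do}. Its boundary value problem has a unique bounded solution for any endpoints in $\PSH\cap L^\infty$. For endpoints in $\mathcal H$ this solution is $C^{1,1}$ \cite{Ch,CTW}, and in general no better \cite{LV,DL}.

Much less is known about the initial value problem. Solutions need not exist, and Rubinstein and Zelditch \cite{RZ} proved that non-degenerate $C^3$ solutions are unique. A bounded weak geodesic is convex in $t$, so $\dot u_0$ is defined at every point of $X$. The recent survey \cite{Da4} closes with the following two questions (model potentials are recalled in Section 2.2).
\begin{itemize}
\item \cite[Question 5.1]{Da4} If two bounded weak geodesics satisfy $u_0=v_0=0$ and $\dot u_0=\dot v_0$, do they coincide?
\item \cite[Question 5.2]{Da4} If two model potentials of positive mass have the same zero set, do they coincide?
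\end{itemize}
Our first result shows that the answer to the first question is negative on every manifold, even for rays, and even when one of the two rays is smooth.

\begin{main_theorem}[Theorem \ref{BranchThm}]\label{Main1}
Every K\"ahler class of $X$ contains a K\"ahler form $\o$ for which there is a smooth geodesic ray $[0,\infty)\ni t\to u_t\in\mathcal H$, $u_0=0$, with the following property. For each $T\geq0$ there exists a bounded weak geodesic ray $t\to v_t$ such that $\dot v_0=\dot u_0$ everywhere on $X$, and
$$v_t=u_t \ \textup{ if and only if } \ t\leq T.$$
\end{main_theorem}

By \cite[Theorem 2]{Da1} these rays are metric geodesics in all the Orlicz--Finsler completions of $\mathcal H$. In particular, geodesics branch in the CAT(0) space $(\mathcal E^2(X,\o),d_2)$ of \cite{Da2}. Taking Legendre transforms answers the second question.

\begin{main_corollary}[Corollary \ref{ModelCor}]
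For $\o$ as above, there exist two distinct model potentials of positive mass with the same zero set.
\end{main_corollary}

The construction combines the Hele-Shaw description of rays due to Ross and Witt Nystr\"om \cite{RWN1,RWN2} with an old observation of Wolff \cite{W}: the exterior potential of a point mass is also produced by countably many other point masses. The work lies in moving mass from one configuration to the other while keeping the envelopes concave in $\tau$, and in doing so inside a single coordinate ball of any dimension.

\subsection{Uniqueness on Riemann Surfaces}

Wolff's potentials are discontinuous. In dimension one this cannot be avoided.

\begin{main_theorem}[Theorem \ref{CurveThm}]\label{Main2}
Suppose $n=1$. Let $t\to u_t,v_t$ be the weak geodesics joining $0$ to $u_1,v_1\in\PSH\cap C(X)$ respectively. If $\dot u_0=\dot v_0$ almost everywhere, then $u_t=v_t$ for $t\in[0,1]$.
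\end{main_theorem}

No positivity of $\o_{u_t}$ or $\o_{v_t}$ is assumed. Thus on Riemann surfaces the $C^{1,1}$ case, singled out as open in \cite{Da4}, has an affirmative answer.

\subsection{Uniqueness for Non-degenerate $C^{1,1}$ Geodesics}

We call a geodesic \emph{non-degenerate} if $\o_{u_t}\geq c\,\o$ for some $c>0$ and all $t$.

\begin{main_theorem}[Theorem \ref{C11Thm}]\label{Main3}
Let $n\geq1$ and let $u,v\in C^{1,1}([0,1]\times X)$ be non-degenerate weak geodesics with $u_0=v_0=0$ and $\dot u_0=\dot v_0$. Then $u=v$.
\end{main_theorem}

The argument of \cite{RZ} follows the leaves of the Monge--Amp\`ere foliation \cite{BeKa}, whose classical construction uses three derivatives. We work instead with the conservation law behind the constancy of the integrals $\int_X\chi(\dot u_t)\o_{u_t}^n$ that define the distances of \cite{Da1}. We show that the kernel of the complex Hessian automatically has $W^{1,2}$ regularity, and then integrate a doubly logarithmic weight of the difference of the two kernels.

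\paragraph{Future work.} For $n\geq2$ we do not decide uniqueness for degenerate $C^{1,1}$ geodesics, nor for merely continuous ones.

\section{Preliminaries}

\subsection{Weak Geodesics}

We refer to \cite[Section 2]{Da4} and \cite{Br} for the facts below. A curve $(0,t_0)\ni t\to u_t\in\PSH\cap L^\infty$ is a \emph{subgeodesic} if $(s,x)\to u_{\textup{Re}\,s}(x)$ is $\pi^*\o$--plurisubharmonic on $\{0<\textup{Re}\,s<t_0\}\times X$, where $\pi$ is the projection to $X$.

The \emph{bounded weak geodesic} joining $u_0,u_{t_0}\in\PSH\cap L^\infty$ is the upper envelope of the subgeodesics whose boundary limits lie below $u_0$ and $u_{t_0}$. It is a subgeodesic, it is uniformly Lipschitz in $t$, it attains its endpoints, and it solves $(\pi^*\o+\ddbar u)^{n+1}=0$. If the endpoints are continuous, then $u$ is jointly continuous. Indeed, such endpoints are uniform limits of elements of $\mathcal H$ \cite{BK}, and the geodesics then converge uniformly. A \emph{ray} is a curve whose restriction to every $[0,t_0]$ is a geodesic.

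We will use Kiselman's minimum principle \cite{Ki}. Let $I\subset\mathbb R^k$ be open and convex, and let $F$ be plurisubharmonic (psh) on $(I+i\mathbb R^k)\times\Omega$ and invariant under $i\mathbb R^k$. Then $\inf_{y\in I}F(y,\cdot)$ is psh on the domain $\Omega$, or identically $-\infty$.

\subsection{Rooftop Envelopes and Model Potentials}

Write $P(f_0,f_1)$ for the largest $\o$--psh function below $\min(f_0,f_1)$. For a bounded weak geodesic $[0,1]\ni t\to u_t$ and $\tau\in\mathbb R$, put $\varphi_\tau=\inf_{t\in[0,1]}(u_t-t\tau)$. The minimum principle and convexity in $t$ give (see \cite[Section 2.2]{Da1}, \cite{DR})
\begin{equation}\label{Dictionary}
\varphi_\tau=P(u_0,u_1-\tau),\qquad \{\varphi_\tau=u_0\}=\{\dot u_0\geq\tau\},\qquad u_t=\sup_\tau(\varphi_\tau+t\tau).
\end{equation}
For bounded potentials, the partition formula used in \cite{Da1} persists as an inequality \cite[Lemma 3.7]{DDL}:
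\begin{equation}\label{Partition}
\o_{\varphi_\tau}^n\leq\mathbbm 1_{\{\varphi_\tau=u_0\}}\o_{u_0}^n+\mathbbm 1_{\{\varphi_\tau=u_1-\tau\}}\o_{u_1}^n.
\end{equation}

A potential $\phi\in\PSH$ is \emph{model} if it equals the upper semicontinuous (usc) regularization of
$$\sup\{\eta\in\PSH:\ \eta\leq0,\ \eta\leq\phi+C\textup{ for some }C\}.$$
If $t\to u_t$ is a bounded weak geodesic ray with $u_0=0$, then each $\hat u_\tau=\inf_{t>0}(u_t-t\tau)$ is model or identically $-\infty$ (\cite{RWN1,Da3}, see \cite[Theorem 4.1]{Da4}).

\subsection{Wolff Potentials}

The next lemma is the logarithmic form of Wolff's example \cite{W}.

\begin{lemma}\label{Wolff}
Let $R>0$ and $D=\{|z|^2<R\}\subset\mathbb C$. There exist $z_j\in D$ and $c_j>0$, with $\sum_jc_j=1$ and $\sup_j|z_j|^2=R$, such that the subharmonic function
$$G_R(z)=\sum_jc_j\log|z-z_j|^2$$
equals $\log|z|^2$ on $\mathbb C\setminus D$.
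\end{lemma}

\begin{proof}
By Vitali's theorem there are disjoint closed discs $D_j\subset D$ covering almost all of $D$. Let $z_j$ be their centers and $c_j=|D_j|/|D|$. Infinitely many of the discs come arbitrarily close to $\partial D$, and their radii tend to $0$, so $\sup_j|z_j|^2=R$. For $z\notin D$, the mean value property on each $D_j$ shows that $G_R(z)$ is the average of $\log|z-\cdot|^2$ over $D$. This average is $\log|z|^2$.
\end{proof}

We also set $G_0(z)=\log|z|^2$.

\section{The Branching Rays}

Near any point, a K\"ahler form has a potential $|Z|^2+O(|Z|^3)$ in suitable coordinates. Cutting off the error term on a small ball, we obtain a cohomologous K\"ahler form $\o$ that equals $\ddbar N$, $N(Z)=|Z|^2$, on a coordinate ball centered at $0$. Fix $\delta>0$ so small that
$$E=\Big\{\sum_{i=1}^n\log(1+|Z_i|^2)\leq\delta\Big\}$$
is a compact subset of this ball. All our rays will vanish outside $E$.

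We start with a family of functions of one variable. Let $g(x)=x\log x-x$ with $g(0)=0$. For $x\geq0$ and $z\in\mathbb C$ put
$$\ell_x(z)=x\log|z|^2-g(x),$$
with the convention $0\cdot(-\infty)=0$, which we use throughout. This function is concave in $x$, subharmonic in $z$ and jointly usc. Moreover $\ell_x(z)\leq|z|^2$, with equality exactly when $x=|z|^2$.

Fix $m_0\in(0,\delta)$, put $A=e^{m_0}-1$, and let $R\in[0,A]$. For $m\in\mathbb R$ we introduce
$$a(m)=\max(e^m-1,0),\qquad
b(m)=\begin{cases}0&\textup{if }m\leq m_0,\\ e^m-e^{m_0}(1+m-m_0)&\textup{if }m\geq m_0.\end{cases}$$
Both are convex and nondecreasing, and $a-b=A+e^{m_0}(m-m_0)$ for $m\geq m_0$. With $a=a(m)$ and $b=b(m)$, we define
$$\psi_m(z)=\begin{cases}|z|^2&\textup{if }|z|^2\geq a,\\ (a-b)\log|z|^2+b\,G_R(z)-g(a)&\textup{if }|z|^2<a.\end{cases}$$
For $R=0$ this is the Hele-Shaw flow of discs with a source at the origin. For $R>0$, part of the source is moved to the points $z_j$ once $m$ exceeds $m_0$.

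\begin{lemma}\label{OneDim}
The following hold:
\begin{itemize}
\item[(i)] The function $\psi_m(z)$ is concave and nonincreasing in $m$, and jointly usc. If $|z|^2<A$ and $m\geq m_0$, then
\begin{equation}\label{Tangent}
\psi_m(z)\leq\psi_{m_0}(z)-(m-m_0)\,e^{m_0}\log\frac{A}{|z|^2}.
\end{equation}
\item[(ii)] Each $\psi_m$ is subharmonic and $\psi_m(z)\leq|z|^2$, with equality exactly when $m\leq\log(1+|z|^2)$.
\item[(iii)] If $\eta$ is subharmonic on $\mathbb C$, $\eta\leq|z|^2$ and $\eta\leq\psi_m+C$ for some $C$, then $\eta\leq\psi_m$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m\leq m_0$ or $|z|^2\geq A$, then Lemma \ref{Wolff} gives
\begin{equation}\label{Radial}
\psi_m(z)=\sup_{x\geq a(m)}\ell_x(z).
\end{equation}
The right hand side is concave and nonincreasing in $a(m)$, hence also in $m$. For $0<|z|^2<A$, its derivative at $m_0$ is $e^{m_0}\log(|z|^2/A)$. For such $z$ and $m\geq m_0$ we write
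$$\psi_m(z)=(a-b)\log\frac{|z|^2}{A}+b\,\big(G_R(z)-\log A\big)+\big(a\log A-g(a)\big).$$
The first term is affine in $m$, with slope $e^{m_0}\log(|z|^2/A)$. By the maximum principle $G_R(z)\leq\log A$, so the second term is concave and nonincreasing. So is the third, because $a\geq A$. This gives concavity, monotonicity and \eqref{Tangent} for $z\neq0$. At $z=0$ these are clear, since $\psi_m(0)=0$ for $m\leq0$ and $\psi_m(0)=-\infty$ for $m>0$.

Each $\psi_m$ is subharmonic off the circle $\{|z|^2=a(m)\}$, and near this circle it is given by \eqref{Radial}. Hence it is subharmonic on $\mathbb C$. As $\psi_m(z)$ is usc in $z$, and nonincreasing and left continuous in $m$, it is jointly usc. The rest of (ii) follows from \eqref{Radial} where that formula applies, and from $\psi_m(z)\leq\psi_{m_0}(z)<|z|^2$ elsewhere.

For (iii) we only need to look at the disc $\Delta=\{|z|^2<a(m)\}$, and we may assume $\eta\not\equiv-\infty$. On $\Delta$ the Riesz measure of $\psi_m$ is purely atomic. Comparing Lelong numbers, the bound $\eta\leq\psi_m+C$ shows that the Riesz measure of $\eta$ dominates each of these atoms. So $\eta-\psi_m$ agrees almost everywhere on $\Delta$ with a subharmonic function. Near $\partial\Delta$ the function $\psi_m$ is continuous, and $\eta\leq|z|^2=\psi_m$ on $\partial\Delta$. The maximum principle finishes the proof.
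\end{proof}

We now pass to $\mathbb C^n$. Fix a smooth convex function $\gamma$ on $\mathbb R$ that vanishes on $(-\infty,0]$ and is strictly increasing on $[0,\infty)$. Let $\kappa:[0,\infty)\to[0,\infty)$ be its inverse, which is concave. For $\tau\leq0$ and $x=(x_2,\ldots,x_n)\in[0,\infty)^{n-1}$, the function
$$m(\tau,x)=\delta-\kappa(-\tau)-\sum_{i\geq2}\log(1+x_i)$$
is convex in $(\tau,x)$ and increasing in $\tau$. For $t\geq0$ we put
\begin{equation}\label{RayDef}
\Psi_\tau(Z)=\sup_x\Big[\psi_{m(\tau,x)}(Z_1)+\sum_{i\geq2}\ell_{x_i}(Z_i)\Big],\qquad
F_t=\sup_{\tau\leq0}\,(\Psi_\tau+t\tau).
\end{equation}
When $n=1$ the variable $x$ is absent.

By Lemma \ref{OneDim}(i), the bracket is concave in $(\tau,x)$ and usc in all variables. For $\tau\leq-\gamma(\delta)$ we have $\Psi_\tau=N$, and $g$ grows superlinearly. Hence, locally in $Z$, both suprema can be taken over compact sets. They are therefore attained and usc, and $(s,Z)\to F_{\textup{Re}\,s}(Z)$ is psh. We also see that $F_t$ is $\gamma(\delta)$--Lipschitz in $t$, and
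\begin{equation}\label{RayBounds}
N-t\gamma(\delta)\leq F_t\leq N.
\end{equation}
The bracket equals $N(Z)$ only if $x_i=|Z_i|^2$ for $i\geq2$. So Lemma \ref{OneDim}(ii) yields
\begin{equation}\label{Contact}
\Psi_\tau(Z)=N(Z)\iff\tau\leq-\gamma\Big(\delta-\sum_{i=1}^n\log(1+|Z_i|^2)\Big).
\end{equation}
In particular $F_t=N$ outside $E$. Extending by zero, we obtain a subgeodesic
$$v^R_t:=F_t-N\in\PSH\cap L^\infty,\qquad v^R_0=0.$$

\begin{proposition}\label{IsRay}
For every $R\in[0,A]$ the curve $t\to v^R_t$ is a bounded weak geodesic ray. Its initial velocity does not depend on $R$.
\end{proposition}

\begin{proof}
The function $\tau\to\Psi_\tau(Z)$ is concave, usc and constant near $-\infty$. Legendre duality gives $\Psi_\tau=\inf_{t>0}(F_t-t\tau)$ for $\tau\leq0$. Hence $\{\dot v^R_0\geq\tau\}=\{\Psi_\tau=N\}$ in our ball. Since $\dot v_0^R\leq0$, the second claim follows from \eqref{Contact}.

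Fix $t_0>0$ and let $t\to w_t$ be the geodesic joining $0$ and $v^R_{t_0}$ over $[0,t_0]$. Then $v^R_t\leq w_t\leq0$, and we have to show that $w_t\leq v_t^R$. As $w_t=0$ outside $E$, we may view $\Gamma_t=w_t+N$ as a function on $\mathbb C^n$. Rotating any of $Z_2,\ldots,Z_n$ turns $w$ into a subgeodesic with the same endpoints, so $\Gamma$ is invariant under these rotations. Put $\Gamma_t=F_t$ for $t\geq t_0$. By the gluing lemma for psh functions, $(s,Z)\to\Gamma_{\textup{Re}\,s}(Z)$ is psh for $\textup{Re}\,s>0$. By \eqref{RayBounds},
\begin{equation}\label{GammaBounds}
\Gamma_t\leq N,\qquad\Gamma_t\leq F_t+t_0\gamma(\delta),\qquad t>0.
\end{equation}

Write $z=Z_1$ and $y_i=\log|Z_i|^2$ for $i\geq2$. Given $\tau\leq0$ and $x\in[0,\infty)^{n-1}$, the function
$$\eta_{\tau,x}(z)=\inf_{t>0,\ y\in\mathbb R^{n-1}}\big[\Gamma_t(z,y)-t\tau-\langle x,y\rangle\big]+\sum_{i\geq2}g(x_i)$$
is subharmonic or identically $-\infty$, by the minimum principle. The same transform takes $N$ to $|z|^2$. It takes $F$ to $\psi_{m(\tau,x)}$, by Legendre duality for the usc concave function $(\tau,x)\to\psi_{m(\tau,x)}(z)-\sum g(x_i)$. Here negative $t$ play no role, because this function is independent of $\tau$ near $-\infty$. Now \eqref{GammaBounds} and Lemma \ref{OneDim}(iii) give
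$$\eta_{\tau,x}\leq\psi_{m(\tau,x)}.$$

For fixed $z$, the function $\Gamma_t(z,y)$ is convex in $(t,y)$. It is nondecreasing in each $y_i$, and nonincreasing in $t$ because it is bounded above as $t\to\infty$. So at any point it has a subgradient $(\tau,x)$ with $\tau\leq0$ and $x_i\geq0$. At that point
$$\Gamma_t(z,y)=\eta_{\tau,x}(z)+t\tau+\sum_{i\geq2}\big(x_iy_i-g(x_i)\big)\leq F_t(z,y).$$
Thus $w_t\leq v^R_t$ almost everywhere, hence everywhere.
\end{proof}

For $R=0$ we recover a toric ray of the usual kind.

\begin{lemma}\label{Smooth}
The ray $u_t:=v^0_t$ is a smooth curve in $\mathcal H$.
\end{lemma}

\begin{proof}
Let $f(x)=\gamma\big(\delta-\sum_{i=1}^n\log(1+x_i)\big)$, which is smooth and convex near $[0,\infty)^n$. For $R=0$ formula \eqref{Radial} holds for all $m$ and $z$. Consequently
$$F_t(Z)=\sup_{x\in[0,\infty)^n}\Big[\sum_{i=1}^n\ell_{x_i}(Z_i)-tf(x)\Big].$$
The unique maximizer is characterized by $r_i=x_ie^{t\partial_if(x)}$, where $r_i=|Z_i|^2$. The Jacobian determinant of $x\to r$ is a positive multiple of $\det(I+t\,\textup{diag}(x)D^2f)\geq1$. Hence $x$ depends smoothly on $(t,Z)$, and so does
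$$F_t=\sum_i x_i+t\Big(\sum_i x_i\partial_if(x)-f(x)\Big).$$
Since $x_i=r_i\,\partial F_t/\partial r_i$, the determinant of the complex Hessian of $F_t$ is $\det(\partial x/\partial r)>0$.
\end{proof}

It remains to compute when the rays separate.

\begin{theorem}\label{BranchThm}
For $R\in(0,A]$ let
$$T_R=\frac{e^{m_0}\log(A/R)}{\gamma'(\delta-m_0)}.$$
Then $v^R_t=u_t$ if and only if $t\leq T_R$. As $T_R$ takes every value in $[0,\infty)$, Theorem \ref{Main1} holds.
\end{theorem}

\begin{proof}
The functions $\psi_m(Z_1)$ defining the two rays differ only when $|Z_1|^2<R$ and $m>m_0$.

Suppose $t\leq T_R$, $|Z_1|^2<R$ and $m:=m(\tau,x)>m_0$. Choose $\tau'<\tau$ with $m(\tau',x)=m_0$. Then $\kappa(-\tau')-\kappa(-\tau)=m-m_0$ and $\kappa(-\tau')\leq\delta-m_0$. Convexity of $\gamma$ gives $\tau-\tau'\leq\gamma'(\delta-m_0)(m-m_0)$. Together with \eqref{Tangent}, this shows that for both rays
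$$\psi_m(Z_1)+t\tau\leq\psi_{m_0}(Z_1)+t\tau'.$$
So the pairs $(\tau,x)$ with $m(\tau,x)>m_0$ can be omitted from \eqref{RayDef}, and $v^R_t=u_t$.

Suppose $t>T_R$. By Lemma \ref{Wolff} there is a pole $z_j\neq0$ with
$$e^{m_0}\log(A/|z_j|^2)<t\gamma'(\delta-m_0).$$
At $Z=(z_j,0,\ldots,0)$ only $x=0$ contributes to \eqref{RayDef}, and then $\tau=-\gamma(\delta-m)$. Consider the concave function $k(m)=\sup_{x_1\geq a(m)}\ell_{x_1}(z_j)-t\gamma(\delta-m)$. Since $G_R(z_j)=-\infty$, we have
$$u_t(Z)+N(Z)=\sup_{m\leq\delta}k(m),\qquad v^R_t(Z)+N(Z)=\sup_{m\leq m_0}k(m).$$
Our choice of $z_j$ says that $k'(m_0)>0$. Hence $v^R_t(Z)<u_t(Z)$.
\end{proof}

\begin{corollary}\label{ModelCor}
Let $R\in(0,A]$ and $-\gamma(\delta-m_0)<\tau<0$. Then $\hat u_\tau$ and $\hat v^R_\tau$ are distinct model potentials of positive mass with the same zero set.
\end{corollary}

\begin{proof}
They are model by Proposition \ref{IsRay} and Section 2.2. Both vanish outside $E$, so they have positive mass. Their zero sets agree by \eqref{Contact}. Finally $m(\tau,0)>m_0$, so at $(z_j,0,\ldots,0)$ with $z_j\neq0$ we have $\hat v^R_\tau=-\infty<\hat u_\tau$.
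\end{proof}

\section{Continuous Geodesics on Riemann Surfaces}

In this section $n=1$ and $u,v$ are as in Theorem \ref{Main2}. Put
$$\varphi_\tau=P(0,u_1-\tau),\qquad\phi_\tau=P(0,v_1-\tau).$$
By \eqref{Dictionary} these are continuous in $(\tau,z)$ and concave in $\tau$. Let $\alpha=\dot u_1$ and $\beta=\dot v_1$ be the left derivatives at $t=1$. By convexity in $t$,
\begin{equation}\label{Alpha}
\{\alpha>\tau\}=\{\varphi_\tau<u_1-\tau\},\qquad\{\beta>\tau\}=\{\phi_\tau<v_1-\tau\}.
\end{equation}
In particular $\alpha$ and $\beta$ are lower semicontinuous (lsc).

\begin{lemma}\label{Harmonic}
On $\{\alpha>\tau\}$ we have $\o_{\varphi_\tau}=\mathbbm 1_{\{\dot u_0\geq\tau\}}\o$. Consequently $\varphi_\tau-\phi_\tau$ is harmonic on $\{\min(\alpha,\beta)>\tau\}$.
\end{lemma}

\begin{proof}
On $\{\alpha>\tau\}$, \eqref{Partition} gives $0\leq\o_{\varphi_\tau}\leq\mathbbm 1_{\{\varphi_\tau=0\}}\o$. So $\varphi_\tau\in W^{2,2}_{loc}$ there, and its second derivatives vanish almost everywhere on $\{\varphi_\tau=0\}=\{\dot u_0\geq\tau\}$. This proves the formula. The same formula holds for $v$, and $\dot u_0=\dot v_0$ almost everywhere.
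\end{proof}

Unique continuation does not finish the proof at once, because a component of $\{\min(\alpha,\beta)>\tau\}$ might miss the contact set. To track where the envelopes agree, we introduce
$$Z_\tau=\{z:\ \varphi_s(z)=\phi_s(z)\textup{ for all }s\leq\tau\},\qquad\sigma(z)=\sup\{\tau:\ z\in\textup{int}\,Z_\tau\}.$$
The sets $Z_\tau$ are closed and decreasing in $\tau$, and $Z_\tau=X$ for very negative $\tau$. The function $\sigma:X\to(-\infty,+\infty]$ is lsc. Our goal is the inequality $\sigma\geq\alpha$.

\begin{lemma}\label{Propagate}
Suppose $\alpha(z)\geq\tau$.
\begin{itemize}
\item[(i)] If $z\in Z_\tau$, then $\beta(z)\geq\tau$.
\item[(ii)] If $Z_\tau$ has positive measure in every neighborhood of $z$, then $\sigma(z)\geq\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $s\to\varphi_s(z)+s$ is concave and nondecreasing. By \eqref{Alpha} it is strictly increasing for $s\leq\alpha(z)$ and constant afterwards. The same holds for $\phi$ and $\beta$, and (i) follows.

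In (ii) we have $z\in Z_\tau$, so $\beta(z)\geq\tau$. Given $\tau'<\tau$, choose a disc around $z$ on which $\min(\alpha,\beta)>\tau'$. For $s\leq\tau'$, the function $\varphi_s-\phi_s$ is harmonic on this disc and vanishes on a set of positive measure. Hence the disc lies in $Z_{\tau'}$.
\end{proof}

We also need to control the set where a geodesic is affine in $t$.

\begin{lemma}\label{Stationary}
Let $t_1\in(0,1)$ and $d=(v_1-v_{t_1})/(1-t_1)$. Then $d\in W^{1,2}(X)$, and $\nabla d=0$ at almost every point $z$ for which $t\to v_t(z)$ is affine on $[t_1,1]$.
\end{lemma}

\begin{proof}
Bounded subharmonic functions are locally $W^{1,2}$, so $d\in W^{1,2}(X)$. Write $\langle f\rangle_r$ for the average of $f$ over the coordinate disc of radius $r$ around $z$. At almost every $z$, the function $d$ is differentiable in the $L^1$ sense \cite[Section 6.1]{EG}, and the measures $\o_{v_{t_1}}$, $\o_{v_1}$ have finite density. Take such a $z$ at which $v_t(z)$ is affine on $[t_1,1]$, and let $s=d(z)$.

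Put $f_0=v_{t_1}-t_1s$, $f_1=v_1-s$ and $p=\inf_{t\in[t_1,1]}(v_t-ts)$. Then $p$ is $\o$--subharmonic, $p\leq\min(f_0,f_1)$, and $p(z)=f_0(z)=f_1(z)$. Jensen's formula gives $\langle f_i\rangle_r\leq f_i(z)+O(r^2)$ and $\langle p\rangle_r\geq p(z)-O(r^2)$. Therefore
$$(1-t_1)\big\langle|d-d(z)|\big\rangle_r=\big\langle|f_1-f_0|\big\rangle_r\leq\langle f_0+f_1-2p\rangle_r\leq O(r^2),$$
which forces $\nabla d(z)=0$.
\end{proof}

\begin{proposition}\label{LocConst}
The set $Y=\{\sigma<\alpha\}$ is open, and $\sigma$ is locally constant on $Y$.
\end{proposition}

\begin{proof}
If $\sigma(z)<\tau<\alpha(z)$, then by Lemma \ref{Propagate}(ii) the set $Z_\tau$ has measure zero near $z$, so $\sigma\leq\tau$ near $z$. Thus $Y$ is open and $\sigma$ is continuous on $Y$. By Lemma \ref{Propagate}(i) we have $\beta\geq\sigma$ on $Y$. Let $Y'=Y\cap\{\beta=\sigma\}$, a relatively closed subset of $Y$.

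Let $z\in Y\setminus Y'$. Choose $\tau>\sigma(z)$ and a disc around $z$ on which $\min(\alpha,\beta)>\tau$. By Lemma \ref{Harmonic}, any $Z_s$ with $s\leq\tau$ that has an interior point in this disc contains the disc. So $\sigma$ is constant on the disc. It follows that $\sigma(Y\setminus Y')$ is countable.

Now take any point of $Y$. Choose a coordinate disc $B$ around it and a number $\tau$ with $\sigma<\tau<\alpha$ on $\overline B$. With left derivatives, the open sets $\{\dot u_t>\tau\}$ increase to $\{\alpha>\tau\}$ as $t\nearrow1$. So $\dot u_{t_1}>\tau$ on $\overline B$ for some $t_1\in(0,1)$. Hence on $B$, for $s\leq\tau$,
$$\varphi_s+t_1s=\min_{0\leq t\leq t_1}\big(u_t+(t_1-t)s\big)$$
is nondecreasing in $s$.

Let $z\in Y'\cap B$ and $t\in[t_1,1]$. The function $s\to\phi_s(z)+ts$ is nondecreasing for $s\leq\sigma(z)$, where $\phi_s(z)=\varphi_s(z)$. It is nonincreasing for $s\geq\sigma(z)=\beta(z)$, where $\phi_s(z)=v_1(z)-s$. By \eqref{Dictionary}, $v_t(z)=\phi_{\sigma(z)}(z)+t\sigma(z)$. In the notation of Lemma \ref{Stationary}, we obtain that $\sigma=d$ on $Y'\cap B$ and that $\nabla d=0$ almost everywhere on this set.

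On almost every horizontal or vertical chord $I$ of $B$, the continuous function $d$ is absolutely continuous, with zero derivative at almost all points of $Y'\cap I$. Then $\sigma(Y'\cap I)=d(Y'\cap I)$ has measure zero. So the interval $\sigma(I)$ has measure zero, and it is a single point. By continuity $\sigma$ is constant on $B$.
\end{proof}

\begin{theorem}\label{CurveThm}
We have $u_t=v_t$ for all $t\in[0,1]$.
\end{theorem}

\begin{proof}
Suppose that $\sigma(z_0)<\tau<\alpha(z_0)$ for some $z_0$ and $\tau$. Let $\Omega$ be the component of $\{\alpha>\tau\}$ containing $z_0$. The set $\{\sigma\leq\sigma(z_0)\}\cap\Omega$ is closed in $\Omega$, and it is open by Proposition \ref{LocConst}. Hence $\sigma<\tau$ on $\Omega$.

By Lemma \ref{Propagate}(ii), $Z_\tau\cap\Omega$ has measure zero. Up to a null set, $Z_\tau$ contains $\{\dot u_0\geq\tau\}$. So Lemma \ref{Harmonic} gives $\o_{\varphi_\tau}=0$ on $\Omega$. In particular $\Omega\neq X$, and $u_1-\tau-\varphi_\tau$ is subharmonic on $\Omega$. By \eqref{Alpha} this continuous function is positive on $\Omega$ and zero on $\partial\Omega$, contradicting the maximum principle.

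Thus $\sigma\geq\alpha$. For $t\in(0,1)$, the last supremum in \eqref{Dictionary} is attained at some $\tau\leq\alpha(z)$, and there $\varphi_\tau(z)=\phi_\tau(z)$. Hence $u_t\leq v_t$, and equality follows by symmetry.
\end{proof}

\section{Non-degenerate $C^{1,1}$ Geodesics}

Let $u\in C^{1,1}([0,1]\times X)$ be a non-degenerate weak geodesic with $u_0=0$. In a chart, write $\o=\ddbar U_0$ and $U=U_0+u_t$. We use a complex time $z^0$ with $t=z^0+\bar z^0$, so that $\partial_0=\partial_{\bar0}=\partial_t$. Greek indices run from $0$ to $n$, Latin indices from $1$ to $n$, and repeated indices are summed.

Almost everywhere, the matrix $(U_{\alpha\bar\beta})$ is semipositive and singular, while $(U_{j\bar k})$ is uniformly positive. So there is a unique bounded measurable, time dependent $(1,0)$--vector field $V$ on $X$ such that $\xi=(1,V)$ satisfies
\begin{equation}\label{Kernel}
\xi^\alpha U_{\alpha\bar\beta}=0.
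\end{equation}
Put $L=\partial_t+V^j\partial_j$, let $\bar L$ be its conjugate, and let $d\mu=\o_{u_t}^n\,dt$. With $\rho=\det(U_{j\bar k})$, the cofactor matrix of $(U_{\alpha\bar\beta})$ is $\rho\,\xi^\alpha\bar\xi^\beta$. Cofactor matrices of complex Hessians are divergence free, and by smoothing this remains true for $C^{1,1}$ functions. So, as distributions,
\begin{equation}\label{Conservation}
\partial_\alpha(\rho\,\xi^\alpha\bar\xi^\beta)=0,\qquad\partial_{\bar\beta}(\rho\,\xi^\alpha\bar\xi^\beta)=0.
\end{equation}
Fix $t_0\in(0,1)$ and let $M=(0,t_0)\times X$.

\begin{lemma}\label{Parts}
The following hold:
\begin{itemize}
\item[(i)] If $f\in W^{1,2}(M)$ has zero trace at $t=t_0$, then $\int_MLf\,d\mu=-\int_Xf(0,\cdot)\,\o^n$.
\item[(ii)] If $f$ is Lipschitz, with compact support in the product of $[0,t_0)$ and a chart, then
$$\Big|\int_M\bar\xi^\beta Lf\,d\mu\Big|+\Big|\int_M\xi^\alpha\bar Lf\,d\mu\Big|\leq C\sup_X|f(0,\cdot)|.$$
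\item[(iii)] If $f,h\in W^{1,2}(M)$ have zero trace at $t=0$ and $t=t_0$ respectively, then
$$\int_M(Lf\,\bar Lh-\bar Lf\,Lh)\,d\mu=0.$$
\end{itemize}
\end{lemma}

\begin{proof}
Test \eqref{Conservation} against $\min(t/\varepsilon,1)f$ and let $\varepsilon\to0$. This gives (ii). Since $\o_{u_t}^n\to\o^n$ weakly as $t\to0$, it also gives (i) for smooth $f$. For smooth $f,h$ vanishing near $t=0$ and $t=t_0$ respectively, \eqref{Conservation} shows that $\rho(Lf\,\bar Lh-\bar Lf\,Lh)$ is the divergence
$$\partial_\alpha(\rho\,\xi^\alpha\bar\xi^\beta fh_{\bar\beta})-\partial_{\bar\beta}(\rho\,\xi^\alpha\bar\xi^\beta fh_\alpha).$$
Applying a partition of unity to $f$ gives (iii). The general cases follow by density, as $\rho$ and $V$ are bounded.
\end{proof}

Although $V$ is built from second derivatives of $u$, it has one more derivative.

\begin{proposition}\label{Sobolev}
We have $V\in W^{1,2}(M)$, and $\bar LV^k=0$ almost everywhere in each chart. The trace of $V$ at $t=0$ depends only on $\dot u_0$.
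\end{proposition}

\begin{proof}
Write $\Delta_Lf=\xi^\alpha\bar\xi^\beta f_{\alpha\bar\beta}$. Let $\eta\geq0$ be smooth, with compact support in the product of $[0,1)$ and a chart. Denote translation by a small $e\in\mathbb C^n$ with a superscript, and set $Q=U^e+U^{-e}-2U$. Then $|Q|\leq C|e|^2$. The complex Hessian of $U^e$ annihilates $(1,V^e)$, so
$$\Delta_LQ\geq\Delta_LU^e=U^e_{j\bar k}(V-V^e)^j\,\overline{(V-V^e)^k}\geq c|V-V^e|^2.$$
Next we integrate the pointwise identity
$$\eta\,\Delta_LQ=Q\,\Delta_L\eta+\bar\xi^\beta L(\eta Q_{\bar\beta})-\xi^\alpha\bar L(Q\eta_\alpha)$$
against $\mu$, using Lemma \ref{Parts} with $t_0$ close enough to $1$. Since $U_0$ is smooth, $Q$ and $Q_{\bar k}$ are $O(|e|^2)$ at $t=0$. By Lemma \ref{Parts}(ii), every term contributes $O(|e|^2)$, except possibly the one with $\beta=0$. By Lemma \ref{Parts}(i), that term contributes
$$-\int_X(\dot u_0^e+\dot u_0^{-e}-2\dot u_0)\,\eta(0,\cdot)\,\o^n.$$
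Moving the second difference onto the smooth density $\eta(0,\cdot)\o^n$ shows that this is also $O(|e|^2)$. Hence
$$\int\eta\,|V-V^e|^2d\mu\leq C|e|^2,$$
and the spatial derivatives of $V$ belong to $L^2(M)$.

If $\eta$ vanishes near $t=0$, the same argument applies to translations in $t$, so $V\in W^{1,2}_{loc}(M)$. For such $\eta$, \eqref{Conservation} gives both $\int\bar L(\eta V^k)\,d\mu=0$ and $\int V^k\bar L\eta\,d\mu=0$. Therefore $\bar LV^k=0$. In particular $\partial_tV^k=-\bar V^j\partial_{\bar j}V^k$ is square integrable up to $t=0$.

Finally, $V(t,\cdot)\to V(0,\cdot)$ in $L^2$ as $t\to0$. Along a full measure set of times, $\dot U_{\bar k}(t,\cdot)$ and $U_{j\bar k}(t,\cdot)$ are bounded and converge weakly to their values at $t=0$. So \eqref{Kernel} gives $(\dot u_0)_{\bar k}+V^j(0,\cdot)(U_0)_{j\bar k}=0$.
\end{proof}

The last step is a version of Carleman's unique continuation theorem for $|\bar\partial w|\leq K|w|$ \cite{Ca}, with $\bar L$ in place of $\bar\partial$. The use of a $\log\log$ energy estimate is familiar from mappings of finite distortion \cite{MV}.

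\begin{theorem}\label{C11Thm}
If $u,v$ are as in Theorem \ref{Main3}, then $u=v$.
\end{theorem}

\begin{proof}
Let $V,L,\mu$ be attached to $u$, and let $W$ be the vector field attached to $v$. Proposition \ref{Sobolev}, applied to both geodesics, gives
$$\bar L(V^k-W^k)=-(\bar V^j-\bar W^j)\,\partial_{\bar j}W^k.$$
Using a partition of unity, embed $T^{1,0}X$ smoothly and complex linearly in a trivial bundle $X\times\mathbb C^l$. Let $w:M\to\mathbb C^l$ be the image of $V-W$. Then $w\in W^{1,2}\cap L^\infty$, its trace at $t=0$ is zero, and
$$|\bar Lw|\leq K|w|\quad\textup{for some }K\in L^2(M).$$
After scaling we may assume $|w|^2\leq1/8$. For $\varepsilon\in(0,1/8)$ we introduce
$$q=|w|^2+\varepsilon,\qquad k=\frac1{\log(1/q)}\in(0,1),\qquad p=\langle Lw,w\rangle,\qquad r=\langle\bar Lw,w\rangle,$$
and $\theta=t_0-t$. Then $Lq=p+\bar r$, $|p|^2\leq q|Lw|^2$ and $|r|\leq Kq$. The derivative of $k/q$ with respect to $q$ is $(k^2-k)/q^2\leq0$.

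Apply Lemma \ref{Parts}(iii) to $f=w^i$ and $h=\theta^2k\bar w^i/q$, and sum over $i$. This yields
$$\int_M\Big[\theta^2\frac kq\big(|Lw|^2-|\bar Lw|^2\big)+\theta^2\frac{k^2-k}{q^2}\big(|p|^2-|r|^2\big)-2\theta\frac kq(p-r)\Big]d\mu=0.$$
With the inequalities above we obtain
$$\int_M\Big(\frac{\theta k|p|}{q}\Big)^2d\mu\leq\int_M\Big(K^2+2K+2\,\frac{\theta k|p|}{q}\Big)d\mu.$$
So $\theta k|p|/q$ is bounded in $L^2(\mu)$, independently of $\varepsilon$.

Now consider
$$\Lambda_\varepsilon=\log\log\frac1\varepsilon-\log\log\frac1q\geq0.$$
It has zero trace at $t=0$, and $|L\Lambda_\varepsilon|=k|Lq|/q\leq k|p|/q+K$. Lemma \ref{Parts}(i) applied to $\theta\Lambda_\varepsilon$ gives
$$\int_M\Lambda_\varepsilon\,d\mu=\int_M\theta\,L\Lambda_\varepsilon\,d\mu\leq C,$$
with $C$ independent of $\varepsilon$. On $\{w\neq0\}$ we have $\Lambda_\varepsilon\to\infty$ as $\varepsilon\to0$. By Fatou's lemma, $V=W$ almost everywhere on $M$.

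The case $\beta=0$ of \eqref{Kernel} now reads $L\dot u=L\dot v=0$. Applying Lemma \ref{Parts}(i) to $\theta(\dot u-\dot v)^2$, we find
$$\int_M(\dot u-\dot v)^2d\mu=t_0\int_X(\dot u_0-\dot v_0)^2\o^n=0.$$
Since $\mu$ has positive density, $u=v$ on $M$. As $t_0<1$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
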